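\documentclass[prd,aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\HH{{\cal H}}
\def\eps{\varepsilon}

\begin{document}

\title{Cosmological Hysteresis and the Growth Law of a Cyclic Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cycles of a bouncing universe filled with a scalar field change in size because of the work $\oint p\,d(a^3)$ done by the field. The known relation between size and work determines neither of them, and the evidence for sustained growth has been numerical. We derive the law of growth from the field equations. Let turnaround be caused by a term $-A/a^n$, $0<n<3$, which includes positive spatial curvature. We prove that, for all but a vanishing fraction of large universes, $\ln a_{\rm max}^{3-n}$ stays {\em for ever} within a small distance of a random walk with independent steps. The mean step $\sigma$ is independent of $A$ and $n$. It equals the relative entropy between the distribution of the field at the bounce and its time reverse. The proof requires $\sigma\neq0$. We establish this for analytic potential wells $U(\lambda\phi)$ with a quadratic minimum, at every steepness $\lambda$ outside a discrete set. Large universes therefore grow exponentially in both directions of time, for steep potentials as well as flat ones. A negative cosmological constant ($n=0$) is a true exception. The evolution is then governed by a circle map, and every such potential has arbitrarily small values of $|\Lambda|$ at which all solutions are bounded and quasi-periodic.
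\end{abstract}

\maketitle

\section{Introduction}

A universe which bounces repeatedly may owe its great size to the cycles that came before. Tolman showed that entropy production makes each cycle larger than the last \cite{tolman}. Kanekar, Sahni and Shtanov later found numerically that a scalar field has a similar effect without any dissipation, and they attributed this to the scrambling of its phase by rapid oscillations \cite{KSS}.

Sahni and Toporensky studied this `{\em cosmological hysteresis}' for a turnaround caused by a term $-A/a^n$ in the Friedmann equation \cite{ST}. Their central relation is
\beq
\delta\left(a_{\rm max}^{3-n}\right)=-\frac{\kappa}{A}\oint p\,d(a^3)~,\qquad \kappa=\frac{8\pi G}{3}~.
\label{eq:ST}
\eeq
Their integrations showed growing cycles for flat potentials. Steeper potentials gave irregular cycles when $n=2$ and {\em beats} when $n=0$, and very steep ones gave almost no change. Sahni, Shtanov and Toporensky went on to argue that a typical closed universe with an inflationary potential grows towards both the past and the future \cite{SST}. Hysteresis has since been examined in loop quantum cosmology \cite{DS} and in other modified theories \cite{CB,fT}.

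However, (\ref{eq:ST}) expresses energy conservation, and it does not fix the sign or the size of the loop. To our knowledge there has been no proof that the cycles of these models grow indefinitely, and no formula for the rate at which they do so. The present paper provides both. For $0<n<3$ we show that the $j$th cycle of a typical large universe obeys
\beq
\lim_{j\to\pm\infty}\frac{\ln a_{\rm max}^{(j)}}{|j|}=\frac{\sigma}{3-n}~,\qquad
\sigma=\int\ln\frac{d\mu_-}{d\mu_+}\,d\mu_-~,
\label{eq:main}
\eeq
whenever $\sigma\neq0$. Here $\mu_-$ is a probability distribution for the field at a single spatially flat bounce, and $\mu_+$ is its time reverse.

Several ingredients have a history. We count solutions with the Liouville measure \cite{GHS,AS}, whose connection with attractors is discussed in \cite{RC,CS}. The distribution $\mu_+$ is essentially the late-time measure of \cite{GT}, while $\mu_-$ corresponds to the uniform pre-bounce phase postulated in \cite{LB}. Multiplicative random walks whose drift is linked to entropy have been used to model Fermi acceleration \cite{GRT,PT}. Following the images of short curves is an established method for maps whose expansion increases with time \cite{dolgopyat,desimoi,blumenthal}. What is new here is the derivation of the random walk from the cosmological equations, with no assumption of random phases and with an error that is uniform over infinitely many cycles, together with a proof that its drift is positive.

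In \S\,\ref{sec:bounce} we define the model and the rate $\sigma$. In \S\,\ref{sec:between} we obtain the map which takes one large cycle to the next, and in \S\,\ref{sec:walk} we prove the growth law. Section \ref{sec:positive} shows that $\sigma>0$ for flat potentials and for almost all steep ones. The case of a negative cosmological constant is treated in \S\,\ref{sec:beats}, and the scope of the results is discussed in \S\,\ref{sec:discussion}.

\section{The Hysteresis of a Single Bounce}
\label{sec:bounce}

We study the equations
\beq
H^2=F(\rho)-K~,\qquad \dot H=-\frac32F'(\rho)\dot\phi^2+\frac n2K~,\qquad
\ddot\phi+3H\dot\phi+V'(\phi)=0~,
\label{eq:model}
\eeq
where $\rho=\frac12\dot\phi^2+V$ and $K=A/a^n$. Our assumptions are the following.

{\bf [A]} {\em The bounce.} $F$ is analytic on $[0,\rho_c]$, positive in the interior and zero at both ends, with $F'(0)=\kappa$ and $F'(\rho_c)<0$. The braneworld law $F=\kappa\rho(1-\rho/\rho_c)$ of \cite{SS} is an example.

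{\bf [B]} {\em The turnaround.} $A>0$, and $0<n<3$ until \S\,\ref{sec:beats}. A closed universe has $A=1$, $n=2$.

{\bf [C]} {\em The potential.} $V$ is analytic on an interval at both ends of which $V>\rho_c$. It satisfies $V(0)=0$, $V''(0)=m^2>0$, and $\phi V'>0$ for $\phi\neq0$. Examples are $\frac12m^2\phi^2$ and $V_0(\cosh\lambda\phi-1)$.

A {\em bounce} will mean a zero of $H$ with $\rho>\rho_c/2$, and a {\em cycle} the evolution between consecutive bounces. The {\em mass} of a cycle is
\beq
M=\frac A\kappa\,a_{\rm max}^{3-n}~.
\eeq
The letters $c$, $C$ and $\delta$ denote positive constants which depend on the model and may change from line to line.

By [C] we can write $V=y^2/2$, where $y(\phi)$ is analytic and $w=dy/d\phi>0$. We regard $w$ as a function of $y$, with $w(0)=m$. Setting $z=\dot\phi$, $y=r\sin\theta$ and $z=r\cos\theta$, we have $\rho=r^2/2$ and
\beq
\dot y=wz~,\quad \dot z=-wy-3Hz~,\quad
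\dot r=-3Hr\cos^2\theta~,\quad \dot\theta=w+3H\sin\theta\cos\theta~.
\label{eq:polar}
\eeq
With $K=F-H^2$, equations (\ref{eq:model}) define an analytic vector field $X$ in the variables $(\phi,z,H)$. Time reversal changes the signs of $z$ and $H$.

Near its bounce a large universe is almost flat, so we begin with the invariant cylinder $K=0$, $0<\rho\le\rho_c$. On it we define a bounded analytic function $\beta$ by
\beq
d\beta=-\frac{d\rho}{3H}=-\frac{2\,dH}{3F'}~,\qquad \beta=0~~{\rm at}~~H=0~.
\label{eq:beta}
\eeq
Then $\dot\beta=z^2$. The zeros of $z$ are isolated by (\ref{eq:polar}), so $\beta$ increases strictly along every orbit. An orbit can therefore have no limit point on the cylinder. It follows that each flat solution bounces once, and that $\rho\to0$ as $t\to\pm\infty$.

We show in \S\,\ref{sec:averaging} that the flat orbits form an analytic circle ${\cal O}$, that the limits
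\beq
M_\pm=\lim_{t\to\pm\infty}a^3\rho
\eeq
exist, and that $M_\pm/a^3$ are positive analytic functions on the cylinder. Since $M_+-M_-=-\int p\,d(a^3)$, the hysteresis of one bounce is measured by the analytic function
\beq
s=\ln(M_+/M_-)\qquad{\rm on}~~{\cal O}~.
\eeq

The circle ${\cal O}$ carries two natural measures. The one-form $\alpha=z\,d\phi-d\beta$ vanishes nowhere, and it satisfies
\beq
\alpha(X)=0~,\qquad {\cal L}_X\alpha=\dot z\,d\phi-z\,dz=-3H\alpha~.
\label{eq:alpha}
\eeq
Hence $a^3\alpha$ is conserved, and the forms
\beq
\mu_\pm=\frac m{2\pi}\,\frac{a^3}{M_\pm}\,\alpha
\label{eq:mu}
\eeq
descend to ${\cal O}$. Their integrals can be evaluated on any circle of constant $r$. As $r\to0$ we have $\oint z\,d\phi\simeq\pi r^2/m$ and $a^3/M_\pm\simeq2/r^2$ on the corresponding branch, so both are probability measures. At the bounce $\alpha$ reduces to $\dot\phi\,d\phi$.

By construction $\mu_+=e^{-s}\mu_-$. Writing $\langle\cdot\rangle$ for the $\mu_-$ average, we obtain
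\beq
\langle e^{-s}\rangle=1~,\qquad
\sigma\equiv\langle s\rangle=\int\ln\frac{d\mu_-}{d\mu_+}\,d\mu_-=\langle e^{-s}-1+s\rangle~.
\label{eq:sigma}
\eeq
Three conclusions follow.
\begin{itemize}
\item $\sigma\ge0$, with equality only if $M_+=M_-$ for {\em every} flat solution. If $\sigma>0$ then $s$ takes both signs.
\item $\sigma$ depends on $F$ and $V$, but not on $A$ or $n$.
\item Time reversal interchanges $\mu_+$ and $\mu_-$ and reverses the sign of $s$. The distribution of $s$ under $\mu_-$ therefore obeys ${\rm Prob}(-s)=e^{-s}\,{\rm Prob}(s)$. This relation and (\ref{eq:sigma}) have the form of the identities satisfied by entropy production in statistical mechanics \cite{crooks,KPV}.
\end{itemize}

Finally we need a measure on the solutions with $K>0$. The divergence of $X$ is $-(3+n)H$, so the volume form $\omega=a^{3+n}d\phi\wedge dz\wedge dH$ is conserved. Where $H\ne0$ we can use $2H\,dH=dF+nK\,d\ln a$ to write its flux as
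\beq
i_X\omega=\frac{nA}2\,a^3\left[3\Big(z\,d\phi+\frac{d\rho}{3H}\Big)\wedge d\ln a+d\phi\wedge dz\right].
\label{eq:flux}
\eeq
On $H=0$ the flux is $a^{3+n}\dot H\,d\phi\wedge dz=\frac12nA\,d\phi\wedge d(a^3\dot\phi)$, which is the usual Liouville measure. It defines a measure on cycles, and this can be computed on any surface which each cycle crosses once.

\section{Scalar field dynamics between bounces}
\label{sec:between}

\subsection{Averaging over the oscillations}
\label{sec:averaging}

At small $r$ put $\HH(r)=\sqrt{F(r^2/2)}=gr+O(r^3)$, where $g=\sqrt{\kappa/2}$. We solve the constraint by
\beq
H=-\HH\,\tau~,\qquad \sqrt K=\HH/\cosh\zeta~,\qquad\tau=\tanh\zeta~.
\eeq
Expanding and contracting flat universes correspond to $\tau=-1$ and $\tau=1$. From (\ref{eq:polar}) and $\dot K=-nHK$,
\beq
\frac{\dot r}r=3\HH\tau\cos^2\theta~,\qquad
\dot\zeta=3r\HH'\cos^2\theta-\frac n2\HH~,\qquad
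\dot\theta=w-3\HH\tau\sin\theta\cos\theta~.
\eeq

Let $O_k$ denote $r^k$ times a function of $(r,\tau,\theta)$ which is periodic in $\theta$ and analytic for small $r$ and $-1\le\tau\le1$. This class is preserved by differentiation with respect to $\ln r$, $\zeta$ and $\theta$.

With $\theta$ as time, the derivative of $(\ln r,\zeta)$ is $O_1$. Suppose that its term of order $r^k$ is $r^kf(\tau,\theta)$, and let $\bar f(\tau)$ be the mean of $f$ over $\theta$. Subtracting $r^k\int_0^\theta(f-\bar f)\,d\theta$ from $(\ln r,\zeta)$ replaces $f$ by $\bar f$ and otherwise alters only terms of higher order. We do this for $k=1$ and $k=2$, and obtain variables
\[
\ln R=\ln r+O_1~,\qquad Z=\zeta+O_1~,\qquad T=\tanh Z=\tau+(1-\tau^2)O_1~.
\]
The classes $O_k$ are the same in the old and new variables, and
\beq
\frac{d\ln R}{d\theta}=\frac R\nu\big[bT+RB_1(T)+O_2\big]~,\qquad
\frac{dZ}{d\theta}=\frac R\nu\big[1+RB_2(T)+O_2\big]~.
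\label{eq:normal}
\eeq
Here $B_1$ and $B_2$ are analytic, and we use the constants
\[
b=\frac3{3-n}~,\qquad \nu=\frac{2m}{(3-n)g}~,\qquad\gamma=\frac n{2(3-n)}~.
\]
We fix a small $R_0$ and call $R\le R_0$ the {\em dilute region}.

Since $a^n=A\cosh^2\zeta/\HH^2$, the quantity $a^3\rho$ is a constant multiple of $(\cosh^b\zeta/r)^{1/\gamma}(1+O_2)$. With a suitable constant $c_1$ we can therefore introduce a logarithmic mass $L$ such that
\beq
R=c_1e^{-\gamma L}\cosh^bZ~,\qquad e^L=a^3\rho\,(1+O_1)~.
\label{eq:L}
\eeq
With $Z$ as time, (\ref{eq:normal}) becomes
\beq
\frac{dL}{dZ}=RB_3(T)+O_2~,\qquad \frac{d\theta}{dZ}=\frac\nu R+B_4(T)+O_1~.
\label{eq:LZ}
\eeq

We can now justify the statements made about flat solutions. The second relation in (\ref{eq:L}) defines $L$ at $T=-1$ as well, and there
\[
\frac{d}{d\theta}\frac1R=\frac b\nu+O_1~,\qquad\frac{dL}{d\theta}=O_2~.
\]
Thus each flat orbit crosses the circle $R=R_0$, $T=-1$ once and transversally, which makes ${\cal O}$ an analytic circle. Now take complex initial values, with ${\rm Re}(1/R)$ large and $\theta$ near the real axis, and advance $\theta$ by real amounts. Then ${\rm Re}(1/R)$ grows at least linearly, so $\int O_2\,d\theta$ converges uniformly. The total change of $L$ is therefore finite and analytic in the initial values, and also in any parameter on which $w$ depends analytically. This proves the claims about $M_+$ in the dilute region. The flow extends them to the whole cylinder, and time reversal gives those about $M_-$.

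\subsection{The approach to turnaround}

Consider the three surfaces
\[
\Sigma_+=\{R=R_0,\,Z<0\}~,\qquad\Sigma_t=\{R<R_0,\,Z=0\}~,\qquad\Sigma_-=\{R=R_0,\,Z>0\}~.
\]
At large $a$ the pair $(K,\theta)$ gives analytic coordinates on $\Sigma_\pm$ which extend to $K=0$. To a point of $\Sigma_\pm$ we associate the flat solution which crosses $\Sigma_\pm$ with the same $\theta$ and the same $a$. We label the point by the value $L_\pm=\ln M_\pm$ for that solution and by its position $\psi\in{\mathbb R}/{\mathbb Z}$ on ${\cal O}$, where $\psi$ is normalised by
\beq
d\psi=\mu_-~.
\eeq
On $\Sigma_\pm$ we have $K=O(e^{-nL_\pm/3})$. Below $\eps$ stands for $e^{-\delta L}$, and a one-form is $O(\eps)$ if its coefficients in the coordinates $(L_\pm,\psi)$ are $O(\eps)$.

We follow a solution from its entry point $(L_e,\theta_e,Z_e)$ on $\Sigma_+$ to the point $(L_t,\theta_t)$ on $\Sigma_t$.

{\bf [1]} {\em The size of $R$.} By (\ref{eq:normal}), $d\ln R/dZ=bT+O_1$. This is bounded, and for small $R_0$ it is negative and bounded away from zero when $Z\le-1$. Hence $\int R\,dZ$ is bounded, and by (\ref{eq:LZ}) so is the change of $L$. A solution with large $L$ which crosses one of $\Sigma_+$, $\Sigma_t$ therefore crosses the other. From (\ref{eq:L}),
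\beq
Z_e=-\gamma L_e/b+O(1)~,\qquad ce^{-bu}\le R\le Ce^{-bu}~,\qquad u=Z-Z_e~.
\label{eq:Rsize}
\eeq

{\bf [2]} {\em Neighbouring solutions.} Let $(\hat L,\hat\theta)$ be a variation at fixed $Z$, and put $Y=R\hat\theta$. The angle enters (\ref{eq:LZ}) only through the remainders, so linearisation gives
\beq
\frac{d\hat L}{dZ}=O_1\hat L+O_1Y~,\qquad
\frac{dY}{dZ}=bTY+\nu\gamma\hat L+O_1\hat L+O_1Y~.
\label{eq:var}
\eeq
If the $O_1$ terms are dropped then $\hat L$ is constant and
\[
Y(Z)=\cosh^bZ\left[\frac{Y(Z_1)}{\cosh^bZ_1}+\nu\gamma\hat L\int_{Z_1}^Z\frac{dZ'}{\cosh^bZ'}\right].
\]
This propagator is uniformly bounded for $Z_1\le Z\le0$. Since $\int R\,dZ$ is bounded, Gronwall's inequality shows that the propagator of the full system (\ref{eq:var}) is uniformly bounded too.

A unit variation of $(L_e,\theta_e)$ gives bounded initial data for (\ref{eq:var}). Variation of constants then yields, for any $Z_1=Z_e+u_1$ in $[Z_e,0]$,
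\beq
\hat L(0)=\hat L(Z_1)+O(e^{-bu_1})~,\qquad
Y(0)=\nu\gamma J\,\hat L(0)+O(e^{-bu_1}+e^{bZ_1})~,
\label{eq:late}
\eeq
where $J=\int_0^\infty\cosh^{-b}Z\,dZ$. Also $L_t=L(Z_1)+O(e^{-bu_1})$.

{\bf [3]} {\em Comparison with the flat solution.} Put $x=e^{2Z_e}$ and $\Delta=L-L_e$. Then
\[
T=\frac{xe^{2u}-1}{xe^{2u}+1}~,\qquad R=R_0\,e^{-\gamma\Delta-bu}\left(\frac{1+xe^{2u}}{1+x}\right)^b .
\]
So (\ref{eq:LZ}) determines a function $\Delta(u;x,\theta_e)$, and $x=0$ gives the flat solution. The bounds of [1] and [2] hold whenever $0\le xe^{2u}\le1$. They show that $\partial_u\Delta=O(e^{-bu})$. They also show that $\Delta(u;0,\theta_e)$ tends to a limit $v(\theta_e)$, with an error $O(e^{-bu})$ in both its value and its $\theta_e$ derivative.

The derivatives $\partial_x(\Delta,\theta)$ satisfy the linearised equations with sources $O(e^{Cu})$. By [2] the propagator in the variables $(\hat L,\hat\theta)$ is $O(e^{bu})$, so these derivatives are $O(e^{Cu})$. The same argument applies to $\partial_x\partial_{\theta_e}(\Delta,\theta)$, whose sources contain only first derivatives. Hence there is a constant $C_0\ge2$ such that
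\[
\Delta(u;x,\theta_e)-\Delta(u;0,\theta_e)~,\quad\mbox{its $\theta_e$ derivative,}\quad{\rm and}\quad x\,\partial_x\Delta
\]
are all $O(xe^{C_0u})$.

Choose $u_1=|Z_e|/C_0$. By (\ref{eq:Rsize}) the quantities $xe^{C_0u_1}$, $e^{-bu_1}$ and $e^{bZ_1}$ are then all $O(\eps)$. Since $dZ_e/dL_e$ is bounded, we find
\[
L(Z_1)=L_e+v(\theta_e)+O(\eps)=L_++O(\eps)~,
\]
and the same holds for first derivatives at fixed $Z_1$.

We insert this in (\ref{eq:late}) and use $R=c_1e^{-\gamma L_t}$ on $\Sigma_t$. The result is the upper sign in
\beq
L_t=L_\pm+O(\eps)~,\quad dL_t=dL_\pm+O(\eps)~,\quad
d\theta_t=\pm c_2\,e^{\gamma L_\pm}\big[dL_\pm+O(\eps)\big]~,
\label{eq:half}
\eeq
where $c_2=\nu\gamma J/c_1$. The lower sign describes the backward evolution from $\Sigma_-$ to $\Sigma_t$. It follows from the same argument with $-Z$ as time. As a check, a closed universe has $\gamma=1$ and $c_2e^L=\frac\pi2m\kappa e^L$, which is $m$ times the expansion time of a dust universe of mass $e^L$.

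We also need the determinant of the backward map. In the dilute region $|\omega|=2Aa^3\rho\,(w\HH)^{-1}d\ln r\,d\theta\,d\zeta$ and $\dot Z=(mR/\nu)(1+O_1)$. The flux through $\Sigma_t$ is therefore the left side of
\beq
\frac{nA}{2m}\,e^{L_t}\big[1+O(\eps)\big]\,dL_t\,d\theta_t=
\frac{\pi nA}{m}\,e^{L_-}\big[1+O(\eps)\big]\,dL_-\,d\psi~.
\label{eq:liouville}
\eeq
The right side is the flux through $\Sigma_-$. It follows from (\ref{eq:flux}) and (\ref{eq:mu}), because $\phi$, $z$ and $H$ are analytic in $(K,\theta)$ on $\Sigma_-$ and $dK=-nK\,d\ln a$. The two fluxes are equal, so
\beq
\left|\frac{\partial(L_t,\theta_t)}{\partial(L_-,\psi)}\right|=2\pi+O(\eps)~.
\label{eq:jac}
\eeq

\subsection{From one cycle to the next}

Flat solutions pass from $\Sigma_-$ through the bounce to $\Sigma_+$ in a bounded time, and they cross both surfaces transversally. The transition map and $\int H\,dt$ are therefore analytic in $(K,\theta)$ near $K=0$. Consequently
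\beq
(L_-,\psi)\mapsto\big(L_-+s(\psi),\,\psi\big)+O(\eps)~,
\label{eq:passage}
\eeq
and the error in the first derivatives is also $O(\eps)$. During this passage $H$ can vanish only near $\rho=\rho_c$, where $\dot H>0$. So there is exactly one bounce.

If $a_{\rm max}$ is large then $F(\rho)=K$ is small at the maximum. This cannot happen near $\rho_c$, where $\dot H>0$, so the maximum lies in the dilute region. There $\zeta=0$, $Z=O_1$ and $\kappa\rho(1+O_2)=K$. Every cycle of large mass thus crosses $\Sigma_+$, $\Sigma_t$ and $\Sigma_-$ once, and
\beq
\ln M=L_-+O(\eps)~.
\label{eq:mass}
\eeq

From now on we write $L$ for $L_-$. Let ${\cal P}:(L,\psi)\mapsto(\bar L,\bar\psi)$ be the return map of $\Sigma_-$, and put
\[
W=e^{\gamma(L+s(\psi))}~,\qquad\vartheta=dL+s'(\psi)\,d\psi~.
\]
At the intervening turnaround, (\ref{eq:passage}) and (\ref{eq:half}) give $dL_t=\vartheta+O(\eps)$ and $d\theta_t=c_2W[\vartheta+O(\eps)]$. Inverting the lower-sign relations in (\ref{eq:half}) with the help of (\ref{eq:jac}) gives
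\[
\begin{pmatrix}d\bar L\\ d\bar\psi\end{pmatrix}
=\pm\frac{1}{2\pi}
\begin{pmatrix}O(\eps W)&O(\eps)\\ c_2W[1+O(\eps)]&~1+O(\eps)\end{pmatrix}
\begin{pmatrix}dL_t\\ d\theta_t\end{pmatrix}.
\]
We have shown that, for some fixed $\delta_0\in(0,\gamma]$, with $\eps=e^{-\delta_0L}$ and all large $L$,
\beq
\bar L=L+s(\psi)+O(\eps)~,\quad d\bar L=O(\eps W)~,\quad
d\bar\psi=\pm\frac{c_2}\pi W\big[dL+s'(\psi)\,d\psi+O(\eps)\big]~.
\label{eq:map}
\eeq
The phase at one bounce fixes the next mass. The mass fixes the duration of the cycle, and hence the next phase. The factor $W$ measures how strongly a change of phase is amplified, and it is large because $n>0$.

\section{The {\em Random Walking} Universe}
\label{sec:walk}

Choose a cycle at random, according to the Liouville measure, from those with $M_*\le M\le2M_*$. Call its mass $M_0$, and let $M_j$ be the mass of the $j$th cycle after it.

\begin{theorem}
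\label{th:walk}
Assume {\rm [A]--[C]} and $\sigma>0$. There are $C,\delta>0$ such that the following holds for all large $M_*$. The random solution can be defined on one probability space together with independent variables $s_0,s_1,\dots$, each distributed as $s$ under $\mu_-$, so that with probability at least $1-CM_*^{-\delta}$ the cycles never end and
\beq
\sup_{j\ge1}\left|\,\ln\frac{M_j}{M_0}-\sum_{i=0}^{j-1}s_i\,\right|\le CM_*^{-\delta}~.
\label{eq:walk}
\eeq
The same is true towards the past. In particular, {\rm (\ref{eq:main})} holds with probability at least $1-2CM_*^{-\delta}$.
\end{theorem}

{\em Proof.} Put $L_*=\ln M_*$. By (\ref{eq:liouville}) and (\ref{eq:mass}), at a cost $O(M_*^{-\delta})$ in probability, we may start on $\Sigma_-$ with $L_0\in[L_*,L_*+\ln2]$ and with $\psi_0$ uniform and independent of $L_0$. Write $(L_j,\psi_j)={\cal P}^j(L_0,\psi_0)$.

{\bf [1]} {\em Good sequences.} Define the resolutions
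\[
\eta_j=\exp\left[-\delta_0(L_*+\sigma j)/8\right].
\]
They form a decreasing geometric sequence, and
\beq
L\ge\tfrac12(L_*+\sigma j)\quad\Longrightarrow\quad\eps\le\eta_j^4~,\quad W\ge c\,\eta_j^{-4}~.
\label{eq:scales}
\eeq
At step $j$ divide the circle into $\lceil\eta_j^{-2}\rceil$ equal arcs. For an arc $I$, let $s(I)$ be the value of $s$ at its midpoint. We call a finite or infinite sequence of arcs $I_0,I_1,\dots$ {\em good} if, for each of its indices $j$,
\beq
|s'|\ge\eta_j~~{\rm on}~I_j~,\qquad
L_*+\sum_{i\le j}s(I_i)\ge\tfrac12\big[L_*+\sigma(j+1)\big]+1~.
\label{eq:good}
\eeq
Suppose that $\psi_0,\dots,\psi_k$ lie in the arcs of a good sequence. By (\ref{eq:map}), (\ref{eq:scales}) and induction, for all $j\le k+1$ we have
\beq
\Big|L_j-L_0-\sum_{i<j}s(I_i)\Big|\le C\sum_{i<j}\eta_i^2\le C\eta_0^2~,\qquad L_j\ge\tfrac12(L_*+\sigma j)~.
\label{eq:track}
\eeq
In particular the solution remains in the domain of (\ref{eq:map}).

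{\bf [2]} {\em Independent phases are usually good.} Let $\xi_0,\xi_1,\dots$ be independent and uniform on the circle, and let $\Pi$ be the law of the sequence of arcs containing them. The function $s$ is analytic, and it is not constant because $\sigma>0$. So $s'$ has finitely many zeros, each of order at most some integer $q$. The first condition in (\ref{eq:good}) therefore fails at step $j$ with probability at most $C\eta_j^{1/q}$.

If the second condition fails at step $j-1$ then
\[
\sum_{i<j}\big[s(\xi_i)-\sigma\big]\le2-\tfrac12(L_*+\sigma j)~.
\]
The terms of this sum are independent and bounded, with mean zero. By Hoeffding's inequality \cite{hoeffding} the event has probability at most $\exp[-c(L_*+\sigma j)^2/j]\le\exp[-c\sigma(L_*+\sigma j)]$. Summing over $j$, the set ${\cal G}$ of infinite good sequences satisfies
\beq
\Pi({\cal G})\ge1-CM_*^{-\delta}~.
\label{eq:PiG}
\eeq

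{\bf [3]} {\em The true phases have nearly the same law.} Fix $L_0$ and a good sequence $I_0,\dots,I_k$. We claim that
\beq
{\rm Prob}\big(\psi_0\in I_0,\dots,\psi_k\in I_k\big)\ge(1-C\eta_0)\prod_{j=0}^k|I_j|~,
\label{eq:cyl}
\eeq
with $C$ independent of $k$.

By a {\em $j$-curve} we mean a graph $L=L(\psi)$ over the whole of $I_j$, with $|dL/d\psi|\le\eta_j^2$, whose points are reached from the initial circle through $I_0,\dots,I_{j-1}$. The segment $\{L_0\}\times I_0$ is a $0$-curve.

The bounds (\ref{eq:scales}) hold on a $j$-curve $\Gamma$. Along it $\ln W$ and $s'$ vary by $O(\eta_j^2)$, while $|s'|\ge\eta_j$. So (\ref{eq:map}) gives
\beq
\frac{d\bar\psi}{d\psi}=D_\Gamma\big[1+O(\eta_j)\big]~,\qquad
|D_\Gamma|\,|I_j|\ge\frac c{\eta_j}~,\qquad
\left|\frac{d\bar L}{d\bar\psi}\right|\le C\eta_j^3\le\eta_{j+1}^2~,
\label{eq:stretch}
\eeq
where $D_\Gamma$ is the value of $\pm c_2Ws'/\pi$ at the midpoint of $\Gamma$. Thus ${\cal P}(\Gamma)$ winds monotonically round the circle $|D_\Gamma||I_j|[1+O(\eta_j)]$ times. After discarding its two ends, it contains at least $|D_\Gamma||I_j|(1-C\eta_j)$ disjoint $(j+1)$-curves.

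Repeating this construction produces a tree of curves. By the chain rule, a $k$-curve with ancestors $\Gamma_0,\dots,\Gamma_{k-1}$ is the image of an initial interval of length at least
\[
|I_k|\prod_{j<k}\frac{1-C\eta_j}{|D_{\Gamma_j}|}~.
\]
These intervals are disjoint. We add their lengths one generation at a time, starting with the last. In generation $j$ the number of offspring cancels the factor $1/|D_{\Gamma_j}|$ and leaves at least $|I_j|(1-C\eta_j)^2$. Since $\sum\eta_j\le C\eta_0$, this proves (\ref{eq:cyl}). The bound remains true after averaging over $L_0$.

{\bf [4]} {\em Matching the two sequences.} Let $Q$ be the law of the sequence of arcs visited by the true phases, continued in any fixed way if the solution leaves the domain of ${\cal P}$. Summing (\ref{eq:cyl}) over the good extensions of a given finite sequence, and letting $k\to\infty$, gives
\[
Q\ge(1-C\eta_0)\,\Pi|_{\cal G}~.
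\]
This holds on events which involve finitely many steps, and therefore on all measurable events.

By (\ref{eq:PiG}), $Q$ and $\Pi$ thus have a common part of mass at least $1-CM_*^{-\delta}$, carried by ${\cal G}$. We draw the two sequences of arcs identically on this part and independently on the remainder. We then draw the solution and the $\xi_j$ from their conditional laws, given their arcs. On the common part (\ref{eq:track}) holds for all $j$. Setting $s_j=s(\xi_j)$ and using (\ref{eq:mass}) gives (\ref{eq:walk}).

The statement about the past follows because the ensemble is invariant under time reversal. Equation (\ref{eq:main}) then follows from the strong law of large numbers. \hfill$\square$

\medskip
Theorem \ref{th:walk} has the following consequences.
\begin{itemize}
\item It determines the loop in (\ref{eq:ST}). Up to the stated errors, the quantities $1-M_j^{-1}\oint p\,d(a^3)$ for successive loops are independent copies of $e^s$.
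\item The history with one past and two futures proposed in \cite{SST} is typical of large universes. The fraction of exceptions falls at least as a power of $M_*$.
\item The volume at the bounce is within a bounded factor of $M_j$. So $\ln a_{\rm min}$ grows at the rate $\sigma/3$ per cycle, whatever the values of $A$ and $n$.
\item Growth does not remain monotonic, even for a flat potential. Since $s$ takes both signs, a positive fraction of the cycles are smaller than their predecessors.
\item Large setbacks are rare. By (\ref{eq:sigma}), $\exp(-\sum_{i<j}s_i)$ is a positive martingale of mean one. The maximal inequality then bounds the probability that the mass {\em ever} falls below $M_0/N$, for $N>1$, by $1/N+CM_*^{-\delta}$.
\end{itemize}

\section{The growth rate for flat and steep potentials}
\label{sec:positive}

It remains to show that $\sigma\ne0$. Let $U$ satisfy [C], and consider the family $V(\phi)=U(\lambda\phi)$, $\lambda>0$. Then $w(y)=\lambda w_1(y)$, where $w_1$ is independent of $\lambda$. Put $r_c=\sqrt{2\rho_c}$ and $h=3H$. On the expanding flat branch there are positive constants $w_\pm$ and $g_\pm$ such that
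\[
\lambda w_-\le w\le\lambda w_+~,\qquad h\le g_+r~,\qquad h\ge g_-r~~{\rm for}~~r\le r_c/2~.
\]
In this section constants do not depend on $\lambda$.

Let ${\cal C}\subset{\cal O}$ be the set of orbits on which the field is climbing its potential at the bounce, so that $yz\ge0$ there. Put $P=\mu_+({\cal C})$. Time reversal interchanges ${\cal C}$ with its complement, so $\mu_-({\cal C})=1-P$. Applying Jensen's inequality to (\ref{eq:sigma}) on each of the two sets gives
\beq
\sigma\ge(1-2P)\ln\frac{1-P}P~.
\label{eq:jensen}
\eeq
We shall show that $P$ is small when $\lambda$ is small. Set $a=1$ at the bounce and suppose that $y,z\ge0$ there. The case $y,z\le0$ follows on replacing $\phi$ by $-\phi$.

{\bf [1]} {\em The climb.} Since $r\to0$, the field must come to rest, and we let $y_1$ be the first value at which it does so. Until then $-dr=(hz^2/r)\,dt\le hz\,dt$. Hence $dy\ge(w/h)(-dr)$, and
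\beq
y_1\ge\frac{\lambda w_-}{g_+}\ln\frac{r_c}{y_1}~.
\label{eq:climb}
\eeq
For small $\lambda$ this implies $y_1\ge c\lambda\ln(1/\lambda)$. It is a rigorous counterpart of the logarithmic estimate of the climb given in \cite{ST}.

{\bf [2]} {\em The descent.} Put $r_1=\min(y_1,r_c/2)$. We claim that, for small $\lambda$, $y\ge r_1/2$ at the moment when $r=r_1$. This is clear if $y_1\le r_c/2$. If it failed for $y_1>r_c/2$, then $y$ would sweep through $[r_c/4,3r_c/8]$ while $r\ge r_c/2$. On that stretch $|z|\ge\sqrt7\,r_c/8$, so $\beta$ would increase by
\beq
\int z^2dt=\int\frac{|z|\,|dy|}w\ge\frac{\sqrt7\,r_c^2}{64\,\lambda w_+}~.
\label{eq:sweep}
\eeq
For small $\lambda$ this exceeds the range of $\beta$, which does not depend on $\lambda$. The claim follows.

Put $r_2=\lambda w_-/g_+$. While $r$ falls from $r_1$ to $r_2$, the field sweeps through $r_2\le y\le r_1/2$ with $h\ge g_-y$. Thus $\int h|z|\,dt\ge c\,r_1^2/\lambda$, whereas $\int hz^2dt=\frac12(r_1^2-r_2^2)$. By the Cauchy--Schwarz inequality, when $r=r_2$ we have
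\beq
\ln a^3\ge\int h\,dt\ge\frac{\left(\int h|z|\,dt\right)^2}{\int hz^2\,dt}\ge c\,\frac{r_1^2}{\lambda^2}\ge c\ln^2\frac1\lambda~.
\label{eq:CS}
\eeq

{\bf [3]} {\em The oscillations.} From (\ref{eq:polar}) one verifies the identity
\beq
E\equiv a^3\Big(r^2+\frac hw\,yz\Big)~,\qquad\dot E=a^3yz\,\frac d{dt}\frac hw~.
\label{eq:E}
\eeq
For $r\le r_2$ we have $h\le w$, and so $E\ge a^3r^2/2$. Now $\frac d{dt}(h/w)=(\dot h-hzw')/w$, where $|\dot h|\le C|\dot r|$, $|w'/w|\le C$ and $hz^2=r|\dot r|$. It follows that $|d\ln E/dt|\le C|\dot r|/\lambda$. Hence $\ln E$ changes by a bounded amount between $r=r_2$ and $r=0$, where $E\to2M_+$.

Together with (\ref{eq:CS}), this gives $M_+\ge c\lambda^2\exp[c\ln^2(1/\lambda)]$ throughout ${\cal C}$. At the bounce the form $m\alpha=mz\,dy/w$ does not depend on $\lambda$. So (\ref{eq:mu}) gives $P\le\exp[-c\ln^2(1/\lambda)]$, and (\ref{eq:jensen}) gives $\sigma\ge c\ln^2(1/\lambda)$.

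{\bf [4]} {\em Steep potentials.} Fix a small $\lambda$ and an angle $\theta$ at the bounce for which $s\ne0$. By \S\,\ref{sec:averaging}, the value of $s$ at this angle is an analytic function of $\lambda$ on $(0,\infty)$. Its zeros are therefore isolated, and $\sigma$ can vanish only at these zeros.

{\bf [5]} {\em A massive field.} For $V=\frac12m^2\phi^2$ and $F=\kappa\rho(1-\rho/\rho_c)$ the constants can be made explicit. Rescale $y$, $z$ and $t$ so that $r_c=1$ and $3\sqrt{\kappa\rho_c}=1$. Then $w=m$, $h=r\sqrt{1-r^2}$, $0\le\beta\le\pi/2$, $g_+=1$, $g_-=\sqrt3/2$ and $r_2=m$. Suppose that $m\le10^{-5}$.

With $k=y_1/m$, inequality (\ref{eq:climb}) reads $k+\ln k\ge\ln(1/m)$, so $k>9$. If $y_1\le\frac12$ then the field sweeps through all of $[m,y_1]$ in step [2], and (\ref{eq:CS}) gives $\ln a^3\ge\frac38(k^2-1)$. If $y_1>\frac12$ then the right side of (\ref{eq:sweep}) exceeds $\pi/2$, and (\ref{eq:CS}) gives $\ln a^3\ge1/(200m^2)$.

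In step [3] we have $|d\ln E|\le|dh|/(2m-h)$, so $E$ falls by at most a factor of two. Thus $2M_+\ge a^3m^2/4$, with $a$ evaluated at $r=m$. In the first case this gives
\[
\ln(2M_+)\ge\tfrac38(k^2-1)-2k-2\ln k-\ln4>6.2~,
\]
and in the second case the bound is far larger. By (\ref{eq:mu}), $P\le1/(4\min_{\cal C}M_+)<1/900$. Inequality (\ref{eq:jensen}) then gives $\sigma>6$.

We have proved the following result.

\begin{theorem}
\label{th:positive}
Let $F$ satisfy {\rm [A]}, and let $V(\phi)=U(\lambda\phi)$ with $U$ satisfying {\rm [C]}. Then $\sigma\ge c\ln^2(1/\lambda)$ for small $\lambda$, and $\sigma>0$ for all but finitely many $\lambda$ in any bounded interval. For $V=\frac12m^2\phi^2$ and $F=\kappa\rho(1-\rho/\rho_c)$, one has $\sigma>6$ whenever $m\le3\times10^{-5}\sqrt{\kappa\rho_c}$.
\end{theorem}

The last condition includes $m=10^{-6}m_P$ with a bounce at the Planck density.

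Steep potentials need not show their growth quickly. When the steps are small, (\ref{eq:sigma}) gives $\sigma\simeq\frac12\langle s^2\rangle$. The drift $j\sigma$ then overtakes the fluctuation $(j\langle s^2\rangle)^{1/2}$ only after about $4/\langle s^2\rangle$ cycles. A shorter record looks irregular, or nearly constant if the steps are very small. Both kinds of behaviour were reported for the closed $\cosh$ model in \cite{ST}.

\section{The origin of beats in a universe with negative $\Lambda$}
\label{sec:beats}

Now let $n=0$, so that $A=|\Lambda|/3$. We assume that $F-A$ has exactly two zeros in $[0,\rho_c]$, both simple. This is true for all small $A$. The constraint $H^2=F(\rho)-A$ defines a closed curve in the $(\rho,H)$ plane, on which (\ref{eq:beta}) makes $\beta$ an angular coordinate. The phase space is the torus $(\beta,\theta)$. That it is two dimensional was pointed out in \cite{ST}.

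For a small constant $\epsilon>0$,
\[
\frac d{dt}(\beta-\epsilon yz)=(1-\epsilon w)z^2+3\epsilon Hyz+\epsilon wy^2>0~.
\]
A level set of $\beta-\epsilon yz$ is therefore an analytic circle which every solution crosses transversally once per cycle. The return map $f$ is an analytic diffeomorphism. Let $\varrho$ be its rotation number, defined as the mean advance of $\theta/2\pi$ per cycle. Let $a_j$ be the scale factor at the $j$th crossing. It lies within a bounded factor of the neighbouring $a_{\rm max}$ and $a_{\rm min}$.

Equations (\ref{eq:alpha}) hold unchanged on the torus. If we parametrise the circle by $dq=\alpha$, the conservation of $a^3\alpha$ gives the exact relation
\beq
\frac{a_j^3}{a_0^3}=\frac1{(f^j)'(q_0)}~.
\label{eq:circle}
\eeq
The volume increases by precisely the factor by which neighbouring solutions converge.

\begin{theorem}
\label{th:beats}
Let $n=0$, with $F$ and $V$ satisfying {\rm [A]} and {\rm [C]}, and with $A$ as above.

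{\rm (i)} If $\varrho$ is rational then either all solutions are periodic, or $a_j\to\infty$ as $j\to\pm\infty$ on all but finitely many orbits.

{\rm (ii)} If $\varrho$ is irrational then $j^{-1}\ln a_j\to0$ for every solution.

{\rm (iii)} If $\varrho$ is Diophantine then, for every solution, $a_j$ is quasi-periodic and bounded away from zero and infinity.

{\rm (iv)} Case {\rm (iii)} occurs for arbitrarily small values of $A$.
\end{theorem}

{\em Proof.} (i) Let $k$ be the denominator of $\varrho$. If $f^k$ is the identity then $a_{j+k}=a_j$ by (\ref{eq:circle}). Otherwise, by analyticity, $f$ has finitely many periodic points. For any other $q_0$, take the arc $I$ from $q_0$ to $f^k(q_0)$ which contains no periodic point. Its images have disjoint interiors, so $\sum_j|f^j(I)|<\infty$. Since $\ln f'$ is Lipschitz, $\ln(f^j)'$ varies on $I$ by an amount bounded uniformly in $j$. Hence $(f^j)'(q_0)\le C|f^j(I)|/|I|\to0$ as $j\to\pm\infty$.

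(ii) Denjoy's inequality states that $|\ln(f^k)'|$ is at most the total variation of $\ln f'$ whenever $k$ is the denominator of a continued fraction convergent of $\varrho$ \cite{herman}. Hence $\limsup|j^{-1}\ln(f^j)'|\le C/k$, and $k$ can be taken arbitrarily large.

(iii) An analytic circle diffeomorphism with Diophantine rotation number is analytically conjugate to a rotation \cite{herman,yoccoz}. So there is a diffeomorphism $\chi$ with $\chi(f(q))=\chi(q)+\varrho$. By (\ref{eq:circle}),
\beq
a_j^3=a_0^3\,\frac{\chi'(q_j)}{\chi'(q_0)}~,\qquad q_j=\chi^{-1}\big(\chi(q_0)+j\varrho\big)~.
\label{eq:beats}
\eeq

(iv) The rotation number depends continuously on $A$. As $A\to0$, the value $r_t$ of $r$ at turnaround tends to zero. Below a fixed small value of $r$ we have $\dot\theta\ge m/2$ and $|\dot r|\le Cr^2$, so $\theta$ advances there by at least $c/r_t$ in each cycle. During the rest of the cycle it cannot retreat by more than $\pi/2$, because $\dot\theta=w>0$ at multiples of $\pi/2$. Hence $\varrho\to\infty$ as $A\to0$, and $\varrho$ passes through all large Diophantine numbers. \hfill$\square$

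\medskip
Equation (\ref{eq:beats}) describes {\em beats}: the volume samples a fixed periodic function in steps of $\varrho$. Part (iv) shows that the condition $n>0$ in Theorem \ref{th:walk} cannot be dropped. It also shows that, with a negative cosmological constant, no degree of flatness of the potential guarantees growth for every value of $\Lambda$.

\section{Discussion}
\label{sec:discussion}

We have shown that the long-term evolution of a large cyclic universe is determined by a single spatially flat bounce. When $0<n<3$ the duration of a cycle increases with its mass, and this makes successive bounces effectively independent. Liouville's theorem then imposes $\langle e^{-s}\rangle=1$, so that any hysteresis at all leads to growth on average. When $n=0$ the duration does not depend on the size of the universe. The phases stay correlated, and the outcome depends on a rotation number. This accounts for the contrast between stochasticity and beats found in \cite{ST}.

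The result also restores a version of Tolman's link between growth and entropy. No heat is produced in these models. Nevertheless the mean increase of $\ln a_{\rm max}$ per cycle of a closed universe is a relative entropy, which measures how well the state at a bounce can be told apart from its time reverse.

Some questions remain open. Theorem \ref{th:walk} concerns large universes, and we have not computed how large $M_*$ must be. It allows a small fraction of exceptional solutions, which may have positive measure, and it does not exclude regular behaviour at small size. We have not shown that the discrete set of exceptional $\lambda$ in Theorem \ref{th:positive} is empty. Assumption [C] leaves out quartic minima and plateaux lower than $\rho_c$. The closed models of loop quantum cosmology studied in \cite{DS} modify the curvature term and are not of the form (\ref{eq:model}). Finally, we have assumed homogeneity and isotropy throughout, so the effect of perturbations on the growth law is still to be determined.

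\end{document}
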